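\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sp}{\mathcal{S}_p}
\newcommand{\HS}{\mathcal{S}_2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\RR}{\operatorname{RR}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\dd}{\,\mathrm{d}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{abstract}
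A spectral triple whose commutators lie in the Schatten ideal $\Sp$ defines, through the Schatten norm, a Monge--Kantorovi\v{c} metric on the state space. We study which $C^*$-algebras carry such a metric. For $p=2$ we prove that finite diameter alone forces the algebra to be nuclear. For $1<p<\infty$ we prove that if the metric generates the weak $*$-topology, then the real rank is smaller than $p$, and that $C(X)$ carries such a metric exactly when $\dim X<p$. Conversely, we construct these metrics on all classifiable $C^*$-algebras with a trace, among them the homoclinic algebras of all mixing Smale spaces. It follows that a unital simple separable $C^*$-algebra in the UCT class is nuclear and has a trace if and only if its tensor product with the universal UHF algebra is a Hilbert--Schmidt spectral metric space.
\end{abstract}

\title{Nuclearity and dimension of ideal spectral metric spaces}
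\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spectral triples, quantum metric spaces, Schatten ideals, nuclearity, real rank, harmonic extension, Smale spaces}
\subjclass[2020]{46L87, 46L05, 46L35, 47B10, 31C25}
\maketitle

\section*{Introduction}

The paper of Connes \cite{Con} that introduced the metric of a spectral triple also showed that a finitely summable spectral triple produces a hypertrace. Since then it has been natural to ask how much amenability is contained in noncommutative metric geometry. The usual Connes metric does not force nuclearity, since the reduced $C^*$-algebras of all hyperbolic groups are spectral metric spaces \cite{OR}. In this paper we show that the answer changes when the commutators are measured in the Hilbert--Schmidt norm.

The setting is due to Gerontogiannis and Mesland \cite{GM}. Let $(\A,H,D)$ be a spectral triple over a unital $C^*$-algebra $A$ whose commutators lie in the Schatten ideal $\Sp$, and put
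\[
\rho_p(\varphi,\psi):=\sup\{|\varphi(a)-\psi(a)|: a\in\A,\ \|[D,a]\|_p\leq 1\},\qquad \varphi,\psi\in S(A).
\]
We call $A$ an \emph{$\Sp$-spectral metric space} if it admits such a triple for which $\rho_p$ generates the weak $*$-topology. The examples in \cite{GM} come from fractional Laplacians on Ahlfors regular spaces, and their $C^*$-algebras are commutative. The case $p=2$ stands out there because the metric has a closed formula. Two of the problems raised in \cite{GM} are to extend this formula beyond spaces of low spectral dimension, and to find quantum metrics on the homoclinic algebras of general Smale spaces. Both belong to a more basic question: \emph{which $C^*$-algebras are $\Sp$-spectral metric spaces?} Our main result is the following obstruction.

\begin{thmA}[Theorem \ref{thm:nuclear}]
Let $(\A,H,D)$ be a spectral triple over a unital $C^*$-algebra $A$ with Hilbert--Schmidt commutators. If $S(A)$ has finite diameter for $\rho_2$, then $A$ is nuclear.
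\end{thmA}

No summability of $D$ is assumed. The second obstruction holds for all exponents, and it is sharp for commutative algebras. Here $\dim$ is the covering dimension.

\begin{thmB}[Theorem \ref{thm:RR} and Corollary \ref{cor:comm}]
Let $1<p<\infty$. Every $\Sp$-spectral metric space has real rank smaller than $p$. For a compact metrisable space $X$, the algebra $C(X)$ is an $\Sp$-spectral metric space if and only if $\dim X<p$.
\end{thmB}

In the other direction, there are many noncommutative examples. A $C^*$-algebra is \emph{classifiable} if it is unital, simple, separable, nuclear, $\mathcal Z$-stable and satisfies the Universal Coefficient Theorem (UCT).

\begin{thmC}[Theorem \ref{thm:class} and Corollary \ref{cor:Smale}]
A classifiable $C^*$-algebra is an $\Sp$-spectral metric space for some $p<\infty$ if and only if it has a tracial state. In that case every $p>3$ is allowed, and every $p>1$ if the $K$-theory is torsion-free. This applies to the homoclinic algebra of every mixing Smale space.
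\end{thmC}

Together these results describe nuclearity in terms of spectral geometry. We write $\mathcal Q$ for the universal UHF algebra.

\begin{thmD}[Corollary \ref{cor:iff}]
Let $A$ be a unital simple separable $C^*$-algebra satisfying the UCT. Then $A$ is nuclear and has a tracial state if and only if $A\otimes\mathcal Q$ is an $\HS$-spectral metric space.
\end{thmD}

We now discuss the results and their antecedents in more detail.

\subsection*{Harmonic extension and nuclearity}
A hypertrace is far from enough for Theorem A. For instance, the full group algebra $C^*(\mathbb F_2)$ is residually finite-dimensional \cite{Choi}, so it has finitely summable spectral triples in which all commutators vanish. The metric hypothesis must therefore be used to pass from one representation to all of them.

We do this with a Dirichlet problem. Let $P$ be a finite rank spectral projection of $D$. Given a matrix $T\in B(PH)$, we look for the element of $A$ that minimises the energy $\|[D,a]\|_2^2$ plus a penalty for not matching $T$. Finite diameter guarantees that the minimiser exists in $A$. It depends linearly on $T$, and a maximum principle shows that the dependence is completely positive. As $P$ increases, the minimiser for $T=PaP$ converges to $a$.

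The commutative model is harmonic extension from finite sets in Kigami's theory of resistance forms \cite{Kig}. The contraction property that we use goes back to Albeverio and H{\o}egh-Krohn \cite{AHK}, and Rieffel studied resistance networks on finite-dimensional algebras in \cite{Rie2}. The cut-offs are quasicentral approximate units in the sense of Voiculescu \cite{Voi}; see \cite{Voi2} for their relation to capacity. The closest result we know is that of Cipriani and Sauvageot \cite{CS}, who deduce amenability of a von Neumann algebra from subexponential spectral growth of a Dirichlet form. Theorem A has no growth hypothesis, needs no reference state, and gives a conclusion at the $C^*$-level.

\begin{remark}
We do not know whether Theorem A holds for $p\neq2$. Our proof uses twice that $\HS$ is a Hilbert space: for the linearity of the minimiser, and for the constant $1$ in the Lipschitz functional calculus. We also do not know whether an infinite-dimensional simple $\HS$-spectral metric space must be $\mathcal Z$-stable.
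\end{remark}

\subsection*{The Schatten exponent as a dimension}
Theorem B is a noncommutative relative of Szpilrajn's inequality between covering and Hausdorff dimension \cite{Sz}. It also echoes the fact that $W^{1,p}$ on a nice domain in $\mathbb R^n$ is a $p$-resistance form only for $p>n$, see \cite[Example 6.3]{KS}. The proof counts products of bump functions of noncommuting elements, and uses the cotype of $\Sp$ in place of disjointness of supports.

This decides how far the closed formula of \cite{GM} extends. Such a formula holds on every $\HS$-spectral metric space (Proposition \ref{prop:formula}), and by Theorem B the algebra $C(X)$ is one exactly when $\dim X\leq1$. So the criterion is topological, and does not involve the fractal or the walk dimension. The Menger curve carries such a metric. No surface does, for any choice of operator and of dense subalgebra.

\subsection*{Classifiable algebras and dynamical systems}
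Recent work shows that quantum metrics on a prescribed algebra are delicate. Word lengths can fail to give one \cite{Kl,AK}, and the construction of Goffeng and Masters for Cuntz--Krieger algebras \cite{GMa} uses weighted commutators. Purely infinite simple algebras have no spectral triples with Schatten-class commutators at all (Proposition \ref{prop:trace}).

For Theorem C we join finite nets of representations by approximate intertwiners, in the spirit of the two-dimensional spectral triples of Christensen and Ivan \cite{CI}. The Schatten condition requires polynomial bounds on the size of the nets at every scale. We obtain them by perturbing an inductive system until it is semialgebraic. The classification theorem then supplies the systems. In particular, the Jiang--Su algebra and the irrational rotation algebras are $\HS$-spectral metric spaces.

\begin{remark}
The operators in Theorem C are positive, like fractional Laplacians, but they are not canonical. The dense subalgebra is produced by the construction, and for a Smale space we do not claim that it consists of H\"older functions on the groupoid. The exponent $3$ comes from the models we use and is not claimed to be optimal.
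\end{remark}

\section{Preliminaries}

\subsubsection*{Notation}
Hilbert spaces are complex and separable, and inner products are linear in the second variable. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_p$ for the norm of $\Sp$, and $M_k$ for the $k\times k$ matrices. All $C^*$-algebras and $*$-homomorphisms are unital, with the exception of ideals.

\subsection{Ideal spectral triples}

\begin{definition}[\cite{GM}]
Let $1\leq p<\infty$. An \emph{$\Sp$-spectral triple} $(\A,H,D)$ over a $C^*$-algebra $A\subset B(H)$ consists of a dense unital $*$-subalgebra $\A\subset A$ and a self-adjoint operator $D$ with compact resolvent, such that each $a\in\A$ preserves $\Dom D$ and $[D,a]$ extends to an operator $\delta(a)\in\Sp$. We put $L(a):=\|\delta(a)\|_p$. The triple is \emph{metric} if $\rho_p$ generates the weak $*$-topology on $S(A)$.
\end{definition}

We use Rieffel's criteria \cite{Rie}, see also \cite[Section 1]{OR}. The space $S(A)$ has finite diameter if and only if there is $C>0$ such that
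\begin{equation}\label{eq:poincare}
\|a-\omega(a)1\|\leq C L(a),\qquad a\in\A,\ \omega\in S(A).
\end{equation}
The triple is metric if and only if $\{a\in\A: L(a)\leq1,\ \omega(a)=0\}$ is totally bounded in norm for some, equivalently every, state $\omega$.

\subsection{Elements of finite energy}
Fix an orthonormal basis $(e_i)$ of $H$ with $De_i=\mu_ie_i$. Then
\begin{equation}\label{eq:entries}
\langle e_i,\delta(a)e_j\rangle=(\mu_i-\mu_j)\langle e_i,ae_j\rangle .
\end{equation}
Hence $\delta:\A\to\Sp$ is closable. We denote the domain of its closure by $\F\subset A$, and keep the notation $\delta$ and $L$ on $\F$. With the norm $\|a\|+L(a)$ the space $\F$ is a Banach $*$-algebra, on which $\delta$ is a derivation satisfying \eqref{eq:entries}. Inequality \eqref{eq:poincare} extends to $\F$ when it holds on $\A$. If the triple is metric, bounded subsets of $\F$ are relatively compact in $A$.

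For $a\in\F$ put $a_s:=e^{isD}ae^{-isD}$. Comparing matrix entries gives
\begin{equation}\label{eq:flow}
a_s-a=i\int_0^se^{iuD}\delta(a)e^{-iuD}\dd u,
\end{equation}
and the integrand is continuous in $\Sp$.

\begin{lemma}\label{lem:calculus}
Let $1<p<\infty$, let $b\in\F$ be self-adjoint and let $F\in C^1(\mathbb R)$ be real-valued. Then $F(b)\in\F$ and
\[
L(F(b))\leq c_p\,L(b)\sup_{|x|\leq\|b\|}|F'(x)|,
\]
where $c_p$ depends only on $p$, and $c_2=1$.
\end{lemma}

\begin{proof}
Polynomials are dense in $C^1([-\|b\|,\|b\|])$ and $\F$ is complete, so we may assume that $F$ is a polynomial.

Let $p=2$. Left and right multiplication by $b$ are commuting self-adjoint operators $l,r$ on the Hilbert space $\HS$. The Leibniz rule gives $\delta(F(b))=G(l,r)\delta(b)$, where $G$ is the polynomial $(F(x)-F(y))/(x-y)$. The estimate follows from the spectral theorem.

For general $p$, Potapov and Sukochev \cite{PS} proved that $\|F(b')-F(b)\|_p\leq c_p\operatorname{Lip}(F)\|b'-b\|_p$ for Lipschitz $F$ and self-adjoint $b,b'$ with $b'-b\in\Sp$. Only the values of $F$ on the two spectra matter. Take $b'=b_s$, divide by $|s|$ and let $s\to0$, using \eqref{eq:flow}.
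\end{proof}

\subsection{Traces}
The following is a variant of the arguments in \cite{Con,Voi}.

\begin{prop}\label{prop:trace}
If $A$ has an $\Sp$-spectral triple for some $p<\infty$, then $A$ has a tracial state.
\end{prop}

\begin{proof}
Choose $f\in C_c^\infty(\mathbb R)$ with $0\leq f\leq1$ and $f=1$ near $0$, and put $Y:=f(D/R)$. By \eqref{eq:flow} we have $\|[e^{isD},a]\|_p\leq|s|L(a)$, so Fourier inversion gives $\|[Y,a]\|_p\leq C_fL(a)/R$. Fix an integer $q\geq p$. The Leibniz rule and H\"older's inequality give
\[
\|[Y^q,a]\|_1\leq q\|Y\|_q^{q-1}C_fL(a)/R .
\]
For large $R$ we have $\|Y\|_q\geq1$. The state $\omega_R:=\Tr(Y^q\,\cdot\,)/\|Y\|_q^q$ then satisfies $|\omega_R(ab-ba)|\leq qC_fL(a)\|b\|/R$ for $a\in\A$ and $b\in A$. Every weak $*$-cluster point as $R\to\infty$ is tracial.
\end{proof}

\section{Hilbert--Schmidt commutators}

Throughout this section $(\A,H,D)$ is an $\HS$-spectral triple over $A$ satisfying \eqref{eq:poincare}.

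\subsection{Harmonic extension}
For $R\geq\max\{1,|\mu_1|\}$ put
\[
f_R(x):=\min\{R,\max\{2R-|x|,0\}\},\qquad X=X_R:=f_R(D).
\]
The operator $X$ is positive and has finite rank. Let $P=P_R$ be its support projection, and regard the matrix algebra $B(PH)$ as a corner of $B(H)$. The function $f_R$ is $1$-Lipschitz, and for fixed $i,j$ we have $f_R(\mu_i)=f_R(\mu_j)$ once $R$ is large. So \eqref{eq:entries} and dominated convergence give
\begin{equation}\label{eq:cutoff}
\|[X_R,a]\|_2\leq L(a),\qquad \lim_{R\to\infty}\|[X_R,a]\|_2=0,\qquad a\in\F.
\end{equation}
Define a positive quadratic form on $\F\oplus B(PH)$ by
\begin{equation}\label{eq:Q}
Q(a,T)=Q_R(a,T):=L(a)^2+\|aX-XT\|_2^2+\|Xa-TX\|_2^2 .
\end{equation}

\begin{lemma}\label{lem:min}
For every $T\in B(PH)$ the function $Q(\cdot,T)$ has a unique minimiser $\Phi(T)=\Phi_R(T)$ in $\F$. The map $\Phi$ is linear, and for all $a\in\F$,
\begin{align}
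Q(a,T)&=Q(\Phi(T),T)+Q(a-\Phi(T),0),\label{eq:pyth}\\
\|a\|&\leq(C+1)\,Q(a,0)^{1/2},\label{eq:coercive}
\end{align}
where $C$ is the constant in \eqref{eq:poincare}.
\end{lemma}

\begin{proof}
Let $\omega:=\langle e_1,\cdot\,e_1\rangle$. Since $Xe_1=Re_1$ and $R\geq 1$, we have $|\omega(a)|\leq\|aX\|_2$. Together with \eqref{eq:poincare} this gives \eqref{eq:coercive}. Hence $Q(\cdot,0)^{1/2}$ is equivalent to the norm of $\F$, and it makes $\F$ a Hilbert space.

By the Riesz representation theorem there is a unique $\Phi(T)\in\F$ such that $(\Phi(T),T)$ is orthogonal to $\F\oplus0$ for the sesquilinear form of $Q$. This condition is linear in $T$. It implies \eqref{eq:pyth}, and thus that $\Phi(T)$ is the unique minimiser.
\end{proof}

\begin{prop}[Maximum principle]\label{prop:ucp}
The map $\Phi:B(PH)\to A$ is unital and completely positive.
\end{prop}

\begin{proof}
We have $Q(1,P)=0$, so $\Phi(P)=1$.

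Let $n\geq1$. For $a\in M_n(\F)$ and $T\in M_n(B(PH))$ put $Q^{(n)}(a,T):=\sum_{i,j}Q(a_{ij},T_{ij})$. The square of the Hilbert--Schmidt norm is additive over matrix blocks. Therefore $Q^{(n)}$ is given by \eqref{eq:Q} for the triple $(M_n(\A),H\otimes\mathbb C^n,D\otimes1)$ and the operator $X\otimes1$, which we again denote by $X$. The algebra of finite energy elements of this triple is $M_n(\F)$.

Let $T\geq0$ and $a:=(\Phi(T_{ij}))_{i,j}$. Then $a$ is the unique minimiser of $Q^{(n)}(\cdot,T)$. Since $Q^{(n)}(a^*,T^*)=Q^{(n)}(a,T)$ and $T^*=T$, uniqueness shows that $a^*=a$.

Given $\varepsilon>0$, choose $F\in C^1(\mathbb R)$ with
\[
0\leq F'\leq1,\qquad F\geq-\varepsilon,\qquad F(x)=x\ \text{ for }x\geq0 .
\]
Then $F(T)=T$. By Lemma \ref{lem:calculus}, $F(a)\in M_n(\F)$ and $L(F(a))\leq L(a)$. Left multiplication by $a$ and right multiplication by $T$ are commuting self-adjoint operators on $\HS$, and $|F(x)-F(y)|\leq|x-y|$. The spectral theorem therefore gives
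\[
\|F(a)X-XF(T)\|_2\leq\|aX-XT\|_2 .
\]
Taking adjoints gives the same inequality for the third term of \eqref{eq:Q}. Hence $Q^{(n)}(F(a),T)\leq Q^{(n)}(a,T)$. By uniqueness, $a=F(a)\geq-\varepsilon$. As $\varepsilon$ was arbitrary, $a\geq0$.
\end{proof}

\subsection{Nuclearity}

\begin{thm}\label{thm:nuclear}
For every $a\in\F$ we have $\Phi_R(P_RaP_R)\to a$ in the norm of $\F$ as $R\to\infty$. Consequently, $A$ is nuclear.
\end{thm}

\begin{proof}
Put $T_R:=P_RaP_R$ and $b_R:=\Phi_R(T_R)$. Since $X_RP_R=X_R$, we have
\[
aX_R-X_RT_R=[a,X_R]P_R,\qquad X_Ra-T_RX_R=P_R[X_R,a].
\]
So $Q_R(a,T_R)\leq L(a)^2+2\|[X_R,a]\|_2^2$. Since $Q_R(b_R,T_R)\geq L(b_R)^2$, identity \eqref{eq:pyth} gives
\begin{equation}\label{eq:key}
Q_R(a-b_R,0)\leq L(a)^2-L(b_R)^2+2\|[X_R,a]\|_2^2 .
\end{equation}
In particular, $\|(a-b_R)X_R\|_2^2\leq3L(a)^2$ by \eqref{eq:cutoff}. If $R\geq|\mu_j|$, then $X_Re_j=Re_j$, and so
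\[
\|(a-b_R)e_j\|\leq\sqrt3\,L(a)/R .
\]
By \eqref{eq:entries}, every matrix entry of $\delta(b_R)$ converges to the corresponding entry of $\delta(a)$. Fatou's lemma yields $\liminf_RL(b_R)\geq L(a)$. Now \eqref{eq:key} and \eqref{eq:cutoff} show that $Q_R(a-b_R,0)\to0$. Thus $L(a-b_R)\to0$, and $\|a-b_R\|\to0$ by \eqref{eq:coercive}.

The compressions $A\to B(P_RH)$ and the maps $\Phi_R:B(P_RH)\to A$ are unital and completely positive. Their compositions converge pointwise to the identity on the dense subspace $\F$, hence on $A$. So $A$ has the completely positive approximation property, which means that it is nuclear \cite[Theorem 3.8.7]{BO}.
\end{proof}

\subsection{A closed formula}
The formula of \cite[Theorem B]{GM} extends, with essentially the same Hilbert space argument, to all metric $\HS$-spectral triples.

\begin{prop}\label{prop:formula}
Assume that the triple is metric, and let $\omega$ be a faithful state on $A$. The form $(a,b)\mapsto\Tr(\delta(a)^*\delta(b))$ with domain $\F$ is closed on $L^2(A,\omega)$, and its generator has compact resolvent. Let $1=h_0,h_1,\ldots\in\F$ be an orthonormal eigenbasis, with eigenvalues $0=\lambda_0<\lambda_1\leq\cdots$. Then
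\[
\rho_2(\varphi,\psi)^2=\sum_{n\geq1}\lambda_n^{-1}|\varphi(h_n)-\psi(h_n)|^2,\qquad\varphi,\psi\in S(A).
\]
\end{prop}

\begin{proof}
By \eqref{eq:poincare}, the form norm $(L(a)^2+\omega(a^*a))^{1/2}$ is equivalent to the norm of $\F$, and the kernel of the form is $\mathbb C1$. The inclusion $\F\to L^2(A,\omega)$ is injective, compact and has dense range. This proves the first assertions. The vectors $\lambda_n^{-1/2}h_n$, $n\geq1$, form an orthonormal basis of the Hilbert space $(\F/\mathbb C1,L)$. Since $\A$ is dense in $\F$, the distance $\rho_2(\varphi,\psi)$ is the norm of the functional $\varphi-\psi$ on this space. Parseval's identity gives the formula.
\end{proof}

\section{Real rank}

Following \cite{BP}, we have $\RR(A)\leq n-1$ if every $n$-tuple of self-adjoint elements of $A$ can be approximated by self-adjoint tuples $(b_1,\ldots,b_n)$ with $\sum b_i^2$ invertible. For compact metrisable $X$ one has $\RR(C(X))=\dim X$.

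We also use that $\Sp$ has cotype $s:=\max\{p,2\}$, see \cite{TJ}. That is, there is $K>0$ such that
\begin{equation}\label{eq:cotype}
\sum_j\|x_j\|_p^s\leq K\,\mathbb E\Big\|\sum_j\epsilon_jx_j\Big\|_p^s
\end{equation}
for all finite families $(x_j)$ in $\Sp$, where the $\epsilon_j$ are independent uniform random signs.

\begin{thm}\label{thm:RR}
Let $1<p<\infty$. If $A$ is an $\Sp$-spectral metric space, then $\RR(A)<p$.
\end{thm}

\begin{proof}
Fix a metric $\Sp$-spectral triple and let $n:=\lceil s\rceil$, so that $n-1<p$. Let $a_1,\ldots,a_n\in\A$ be self-adjoint and $\varepsilon>0$. It suffices to find $z\in[-\varepsilon,\varepsilon]^n$ such that $\sum_i(a_i-z_i)^2$ is invertible. Suppose that there is none. Then for every such $z$ some state vanishes on $\sum_i(a_i-z_i)^2$, and its GNS vector is a joint eigenvector of $a_1,\ldots,a_n$ with eigenvalues $z_1,\ldots,z_n$.

Choose $\theta\in C^1(\mathbb R)$, supported in $(-\frac12,\frac12)$, with $0\leq\theta\leq1$ and $\theta(0)=1$. For $N\in\mathbb N$ let $I:=\mathbb Z\cap[-\varepsilon N,\varepsilon N]$, so that $\#I\geq\varepsilon N$. For $k\in I^n$ define
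\[
g_k:=\theta(Na_1-k_1)\,\theta(Na_2-k_2)\cdots\theta(Na_n-k_n)\in\F .
\]
The joint eigenvector for $z=k/N$ is fixed by $g_k$. Hence $\|g_k\|=1$.

\medskip
\noindent\textbf{Claim 1:} \textit{There is $C_1$, independent of $N$, such that $\sum_kL(g_k)^s\leq C_1N^s$.}
\medskip

Take independent signs $\epsilon_{i,j}$ for $1\leq i\leq n$ and $j\in I$, and put $F_i(x):=\sum_j\epsilon_{i,j}\theta(Nx-j)$. Then
\[
\sum_k\epsilon_{1,k_1}\cdots\epsilon_{n,k_n}\,g_k=F_1(a_1)\cdots F_n(a_n).
\]
Applying \eqref{eq:cotype} in each of the $n$ indices in turn, we obtain
\[
\sum_kL(g_k)^s\leq K^n\,\mathbb E\,L\big(F_1(a_1)\cdots F_n(a_n)\big)^s .
\]
The summands of $F_i$ have disjoint supports, so $|F_i|\leq1$ and $|F_i'|\leq N\|\theta'\|_\infty$. By the Leibniz rule and Lemma \ref{lem:calculus}, the seminorm on the right is at most $c_pN\|\theta'\|_\infty\sum_iL(a_i)$. This proves Claim 1.

\medskip
\noindent\textbf{Claim 2:} \textit{For every $M>0$, the number of $k\in I^n$ with $L(g_k)\leq M$ is bounded independently of $N$.}
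\medskip

Let $\omega$ be a faithful state on $A$. The set $\{g\in\F:\|g\|=1,\ L(g)\leq M\}$ has compact closure in the unit sphere of $A$. Hence there is $\gamma_M>0$ with $\omega(g^*g)\geq\gamma_M$ on this set. On the other hand, $\sum_j\theta(x-j)^2\leq1$ for all $x$. Summing first over $k_1$, then over $k_2$, and so on, gives $\sum_kg_k^*g_k\leq1$. So the number in question is at most $1/\gamma_M$. This proves Claim 2.

\medskip
The two claims give
\[
M^s\big((\varepsilon N)^n-1/\gamma_M\big)\leq C_1N^s .
\]
Divide by $N^n$ and let $N\to\infty$. Since $n\geq s$, we get $M^s\varepsilon^n\leq C_1$ for every $M$, which is absurd.
\end{proof}

\section{Construction of ideal spectral metrics}

\subsection{Nets of representations}
Let $\tau$ be a finite subset of a $C^*$-algebra. Two representations $\sigma,\sigma'$ are \emph{$r$-close on $\tau$} if there is a unitary $u$ between their spaces such that $\|\sigma'(t)u-u\sigma(t)\|\leq r$ for all $t\in\tau$.

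\begin{definition}\label{def:nets}
Let $d\geq0$. A $C^*$-algebra $A$ has \emph{$d$-dimensional nets} if it is generated by the union of finite $*$-closed sets $\tau_1\subset\tau_2\subset\cdots$ with the following properties for every $n$.
\begin{enumerate}[(i)]
\item The irreducible representations of $A_n:=C^*(1,\tau_n)$ have bounded finite dimension.
\item There is $C_n$ such that for $0<r\leq1$ there is a set of at most $C_nr^{-d}$ irreducible representations of $A_n$, called an \emph{$r$-net}, such that every irreducible representation of $A_n$ is $r$-close on $\tau_n$ to one of them.
\end{enumerate}
\end{definition}

\begin{thm}\label{thm:nets}
If $A$ has $d$-dimensional nets, then it has a spectral triple which is a metric $\Sp$-spectral triple for every $1\leq p<\infty$ with $p>d$.
\end{thm}

\begin{proof}
Put $\tau_0:=\varnothing$ and $A_0:=\mathbb C$. Let $\A$ be the unital $*$-algebra generated by $\bigcup_n\tau_n$. If $a$ is a polynomial in $\tau_n$, the Leibniz rule gives a constant $C_a$ such that
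\begin{equation}\label{eq:leibniz}
\|\sigma'(a)U-U\sigma(a)\|\leq C_a\max_{t\in\tau_n}\|\sigma'(t)U-U\sigma(t)\|
\end{equation}
for all representations $\sigma,\sigma'$ of $A_n$ and all bounded operators $U$ between their spaces.

\medskip\noindent\emph{Step 1: the representations.}
Let $\sigma_m$ be the direct sum of a $2^{-m}$-net for $A_{n(m)}$, acting on a space $E_m$. By Definition \ref{def:nets}, we can choose $n(m)$ non-decreasing, with $n(0)=0$ and $n(m)\to\infty$ so slowly that
\begin{equation}\label{eq:dim}
\dim E_m\leq(m+1)2^{md}.
\end{equation}
In particular, $E_0=\mathbb C$.

Every irreducible representation of $A_n$ is contained in the restriction of an irreducible representation of $A_{n+1}$, and the latter is finite-dimensional. By induction we find finite-dimensional spaces
\[
E_m=H_{m,n(m)}\subset H_{m,n(m)+1}\subset\cdots
\]
carrying compatible representations of $A_{n(m)}\subset A_{n(m)+1}\subset\cdots$, the first of which is $\sigma_m$. The completed union $H_m$ carries a representation $\pi_m$ of $A$, and $H_{m,n}$ reduces $\pi_m(A_n)$.

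Let $\psi_m:A\to B(E_m)$ be the compression of $\pi_m$. For $a\in\A$ and large $m$ we have $\psi_m(a)=\sigma_m(a)$. The net property and \eqref{eq:leibniz} then give $\|a\|\leq\|\psi_m(a)\|+C_a2^{-m}$. So
\begin{equation}\label{eq:norming}
\lim_m\|\psi_m(a)\|=\|a\|,\qquad a\in\A .
\end{equation}

\medskip\noindent\emph{Step 2: the intertwiners.}
Decompose the restriction of $\sigma_{m+1}$ to $A_{n(m)}$ into $l_m$ irreducible summands. Each of them is $2^{-m}$-close on $\tau_{n(m)}$ to a summand of $\sigma_m$. Using a separate copy of $E_m$ for each, we get an isometry $U_m:E_{m+1}\to E_m\otimes\mathbb C^{l_m}$ with
\[
\|(\sigma_m(t)\otimes1)U_m-U_m\sigma_{m+1}(t)\|\leq2^{-m},\qquad t\in\tau_{n(m)} .
\]
Extend $U_m$ by zero to an operator $H_{m+1}\to H_m\otimes\mathbb C^{l_m}$, and put
\[
\partial_m(a):=(\pi_m(a)\otimes1)U_m-U_m\pi_{m+1}(a),\qquad a\in A.
\]
This operator always has finite rank. If $a\in\A$ and $m$ is large, it is supported on $E_{m+1}$ and has norm at most $C_a2^{-m}$. With $w_m:=(m+1)^2$, it follows from \eqref{eq:dim} that
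\begin{equation}\label{eq:upper}
\sum_mw_m\|\partial_m(a)\|_p<\infty,\qquad a\in\A,\ p>d,\ p\geq1 .
\end{equation}

On the other hand, the restriction of $U_m^*\partial_m(a)$ to $E_{m+1}$ equals $U_m^*(\psi_m(a)\otimes1)U_m-\psi_{m+1}(a)$. Hence $\|\psi_{m+1}(a)\|\leq\|\psi_m(a)\|+\|\partial_m(a)\|$. By \eqref{eq:norming},
\begin{equation}\label{eq:lower}
\|a\|\leq\|\psi_m(a)\|+\sum_{j\geq m}\|\partial_j(a)\|,\qquad a\in\A,\ m\geq0 .
\end{equation}

\medskip\noindent\emph{Step 3: the operator.}
Let $A$ act diagonally on $K_m:=(H_m\otimes\mathbb C^{l_m})\oplus H_{m+1}$ and on $H:=\bigoplus_mK_m$. This action is faithful by \eqref{eq:norming}. For $n\geq n(m+1)$ let $P_{m,n}$ be the projection of $K_m$ onto $(H_{m,n}\otimes\mathbb C^{l_m})\oplus H_{m+1,n}$. It has finite rank and commutes with $A_n$. For smaller $n$ put $P_{m,n}:=0$. Define
\[
N_m:=\sum_{n\geq n(m+1)}(w_m+m+n)(P_{m,n}-P_{m,n-1}),\qquad
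D_m:=N_m+w_m\begin{pmatrix}0&U_m\\U_m^*&0\end{pmatrix}.
\]
The second term of $D_m$ lives on the range of $P_{m,n(m+1)}$. So $D:=\bigoplus_mD_m$ is a direct sum of finite-dimensional self-adjoint blocks indexed by pairs $(m,n)$, and the block $(m,n)$ is bounded below by $m+n$. Thus $D$ is positive and self-adjoint with compact resolvent. The algebraic sum of the blocks is a core, and it is invariant under $\A$.

Let $a\in\A\cap A_n$. On this core,
\[
[D_m,a]=[N_m,a]+w_m\begin{pmatrix}0&-\partial_m(a)\\ \partial_m(a^*)^*&0\end{pmatrix}.
\]
The term $[N_m,a]$ is diagonal for the two summands of $K_m$. It has finite rank, and it vanishes once $n(m+1)\geq n$. By \eqref{eq:upper}, $(\A,H,D)$ is an $\Sp$-spectral triple for the stated values of $p$. Looking at the upper right corner, we also get $w_m\|\partial_m(a)\|\leq L(a)$.

\medskip\noindent\emph{Step 4: the metric.}
Inequality \eqref{eq:lower} now gives
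\[
\|a\|\leq\|\psi_m(a)\|+L(a)\sum_{j\geq m}w_j^{-1},\qquad a\in\A,\ m\geq0 .
\]
The map $\psi_0$ is a state. The case $m=0$ shows that $\mathcal B:=\{a\in\A:L(a)\leq1,\ \psi_0(a)=0\}$ is bounded. For $a,b\in\mathcal B$ we have $\|a-b\|\leq\|\psi_m(a-b)\|+2\sum_{j\geq m}w_j^{-1}$. Since $\psi_m$ has finite rank and the last sum tends to zero, $\mathcal B$ is totally bounded.
\end{proof}

\subsection{Semialgebraic complexes}
By a \emph{semialgebraic map} we mean a continuous map with semialgebraic graph. We use the following facts. The first three are standard, see \cite[Chapters 2 and 9]{BCR}, and the last is in \cite[Chapter 5]{YC}.
\begin{enumerate}[(S1)]
\item The image of a semialgebraic set under a semialgebraic map is semialgebraic, and its dimension is not larger.
\item If $Y\subset X$ are compact semialgebraic sets, every semialgebraic map from $Y$ to a closed Euclidean ball extends to one on $X$.
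\item Every compact semialgebraic subset of $\mathbb R^N$ is a semialgebraic retract of a compact semialgebraic neighbourhood.
\item A compact semialgebraic set of dimension at most $d$ can be covered by $O(r^{-d})$ sets of diameter at most $r$, for $0<r\leq1$.
\end{enumerate}

The next definition singles out a class of recursive subhomogeneous algebras in the sense of \cite{Ph}.

\begin{definition}
\emph{Semialgebraic complexes} and their \emph{semialgebraic elements} are defined recursively, starting from the zero algebra. Let $B'$ be a semialgebraic complex, let $Y\subset X$ be compact semialgebraic sets, with $Y$ possibly empty, and let $\beta:B'\to C(Y,M_k)$ be a $*$-homomorphism taking semialgebraic elements to semialgebraic maps. Then
\begin{equation}\label{eq:pullback}
B:=\{(b,f)\in B'\oplus C(X,M_k):\beta(b)=f|_Y\}
\end{equation}
is a semialgebraic complex, and $(b,f)$ is semialgebraic if $b$ and $f$ are. The sets $X$ used in the construction are the \emph{cells} of $B$. The \emph{dimension} of $B$ is the largest dimension of a cell.
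\end{definition}

\begin{lemma}\label{lem:cells}
Let $B$ be a semialgebraic complex.
\begin{enumerate}[(1)]
\item Every irreducible representation of $B$ is equivalent to the evaluation $\ev_x$ at a point $x$ of a cell.
\item The algebra $B$ is generated by a finite set $\tau$ of semialgebraic elements.
\item For such $\tau$ and every $k$, the set $R_k\subset M_k^\tau$ of tuples $(\sigma(t))_{t\in\tau}$, where $\sigma:B\to M_k$ is a $*$-homomorphism, is compact and semialgebraic. For semialgebraic $b\in B$, the map $(\sigma(t))_{t\in\tau}\mapsto\sigma(b)$ is semialgebraic on $R_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra \eqref{eq:pullback} is an extension of $B'$ by $C_0(X\setminus Y,M_k)$, so (1) follows by induction. By (S2), semialgebraic generators of $B'$ lift to semialgebraic elements of $B$. The ideal is generated by the products of matrix units with the functions $\operatorname{dist}(x,Y)$ and $\operatorname{dist}(x,Y)x_i$, where the $x_i$ are the coordinates and the distance is read as $1$ if $Y$ is empty. This proves (2).

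By (1), the representations on $\mathbb C^k$ are exactly those of the form $u^*(\ev_{x_1}\oplus\cdots\oplus\ev_{x_l})u$ with $u$ unitary. The parameters $(u,x_1,\ldots,x_l)$ range over finitely many compact semialgebraic sets. So $R_k$ and the graph of the map in (3) are compact and semialgebraic by (S1). A map with compact graph is continuous, and (3) follows.
\end{proof}

\begin{lemma}\label{lem:perturb}
Let $B$ and $B_1$ be semialgebraic complexes. Every $*$-homomorphism $\phi:B\to B_1$ is a pointwise limit of $*$-homomorphisms that preserve semialgebraic elements.
\end{lemma}

\begin{proof}
Fix $\tau$ as in Lemma \ref{lem:cells}. It suffices to approximate $\phi$ on $\tau$. We use induction on the number of cells of $B_1$. Write $B_1$ as in \eqref{eq:pullback}, with data $B_1',X,Y,\beta,k$, and write $\phi=(\phi',\phi'')$ accordingly.

The $*$-homomorphisms $B\to C(X,M_k)$ correspond to the continuous maps $X\to R_k$. Let $f$ be the map corresponding to $\phi''$, and let $\eta>0$. By induction there is $\tilde\phi':B\to B_1'$, preserving semialgebraic elements, which is so close to $\phi'$ on $\tau$ that the map $g_0:Y\to R_k$ corresponding to $\beta\tilde\phi'$ is within $\eta$ of $f|_Y$ in the Euclidean norm. The map $g_0$ is semialgebraic.

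Choose a polynomial map $q:X\to M_k^\tau$ within $\eta$ of $f$. By (S2), the map $g_0-q|_Y$ has a semialgebraic extension $h$ to $X$ bounded by $2\eta$. Then $q+h$ extends $g_0$ and is within $3\eta$ of $f$. For small $\eta$ we can compose it with a fixed retraction onto $R_k$ given by (S3). We obtain a semialgebraic extension $g:X\to R_k$ of $g_0$, and $g\to f$ uniformly as $\eta\to0$.

Let $\tilde\phi''$ be the $*$-homomorphism corresponding to $g$. Then $(\tilde\phi',\tilde\phi'')$ maps $B$ into $B_1$, and it preserves semialgebraic elements by Lemma \ref{lem:cells}(3).
\end{proof}

\begin{thm}\label{thm:limits}
Let $A$ be an inductive limit of a sequence of semialgebraic complexes $B_n$ of dimension at most $d$, with arbitrary connecting maps. Then $A$ has $d$-dimensional nets. In particular, $A$ is an $\Sp$-spectral metric space whenever $1\leq p<\infty$ and $p>d$.
\end{thm}

\begin{proof}
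By Elliott's approximate intertwining \cite[Section 2.3]{Ror}, the limit is unchanged if the connecting maps are replaced, one after the other, by maps that are sufficiently close to them on sufficiently large finite sets. By Lemma \ref{lem:perturb} we may therefore assume that they preserve semialgebraic elements.

Choose finite $*$-closed generating sets $\tau_n'\subset B_n$ of semialgebraic elements, each containing the image of the previous one. Let $\tau_n$ be the image of $\tau'_n$ in $A$. Then $A_n=C^*(1,\tau_n)$ is a quotient of $B_n$. So every irreducible representation of $A_n$ is equivalent to some $\ev_x$, which gives (i) of Definition \ref{def:nets}.

For each cell $X$ of $B_n$, the set $\{(\ev_x(t))_{t\in\tau'_n}:x\in X\}$ is compact and semialgebraic of dimension at most $d$. By (S4) it is covered by $O(r^{-d})$ sets of diameter at most $r$. From each of these sets that contains the tuple of an irreducible representation of $A_n$, select one such representation. This gives an $r$-net. The last assertion is Theorem \ref{thm:nets}.
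\end{proof}

\begin{cor}\label{cor:comm}
Let $X$ be a compact metrisable space and $1<p<\infty$. Then $C(X)$ is an $\Sp$-spectral metric space if and only if $\dim X<p$.
\end{cor}

\begin{proof}
Necessity is Theorem \ref{thm:RR}. If $\dim X=d<p$, then by Freudenthal's theorem $X$ is an inverse limit of compact polyhedra of dimension at most $d$, see \cite[Section 1.13]{Eng}. Apply Theorem \ref{thm:limits}.
\end{proof}

\subsection{Classifiable algebras and Smale spaces}
For a classifiable $C^*$-algebra $A$ put $d(A):=1$ if $K_0(A)$ and $K_1(A)$ are torsion-free, $d(A):=2$ if only $K_1(A)$ is torsion-free, and $d(A):=3$ otherwise.

We need the classification theorem \cite{GLN,EGLN,TWW,CETWW} together with the models of Elliott \cite{Ell} and Gong--Lin--Niu \cite{GLN}, in the form given by Li \cite[Sections 2--3 and Corollary 1.8]{Li}. These results say that if $A$ is classifiable and has a tracial state, then $A$ is an inductive limit of algebras
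\begin{equation}\label{eq:block}
\{(f,b)\in C([0,1],E)\oplus F: f(0)=\beta_0(b),\ f(1)=\beta_1(b)\},\qquad F=eM_m(C(Z))e\oplus F_0 .
\end{equation}
Here $E$ and $F_0$ are finite-dimensional, $Z$ is a connected compact polyhedron of dimension at most $d(A)$, $e$ is a projection, and $\beta_0,\beta_1:F\to E$ are $*$-homomorphisms.

\begin{thm}\label{thm:class}
For a classifiable $C^*$-algebra $A$ the following are equivalent:
\begin{enumerate}[(1)]
\item $A$ has a tracial state;
\item $A$ is an $\Sp$-spectral metric space for some $p<\infty$;
\item $A$ is an $\Sp$-spectral metric space for every $d(A)<p<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Proposition \ref{prop:trace}. For the remaining implication it suffices, by Theorem \ref{thm:limits}, to show that \eqref{eq:block} is isomorphic to a semialgebraic complex of dimension at most $d(A)$.

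Approximate $e$ by a self-adjoint polynomial map and take the spectral projection for $(\frac12,\infty)$. The result is unitarily equivalent to $e$, so we may assume that $e$ is semialgebraic. Let $k$ be its rank. On each simplex $\Delta$ of $Z$ there is a continuous map $v_\Delta$ into the isometries $\mathbb C^k\to\mathbb C^m$ with $v_\Delta v_\Delta^*=e$. It can be taken semialgebraic: approximate it by a polynomial map, multiply by $e$, and take the polar part.

Now $b\mapsto(v_\Delta^*bv_\Delta)_\Delta$ identifies $eM_m(C(Z))e$ with an iterated pullback whose cells are the simplices, in order of increasing dimension. On a face $\Delta'$ of $\Delta$, the attaching map is conjugation by the semialgebraic unitary $v_\Delta^*v_{\Delta'}$. Next add one point for each summand of $F_0$ and one interval for each summand of $E$. The intervals are attached along finite sets, on which every map is semialgebraic.
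\end{proof}

\begin{cor}\label{cor:Smale}
The homoclinic $C^*$-algebra of a mixing Smale space is an $\Sp$-spectral metric space for every $3<p<\infty$. If its $K$-theory is torsion-free, this holds for every $1<p<\infty$, and for $p=2$ the metric is given by the formula of Proposition \ref{prop:formula}.
\end{cor}

\begin{proof}
By Deeley and Strung \cite{DS}, this algebra is classifiable and has a tracial state.
\end{proof}

\begin{cor}\label{cor:iff}
Let $A$ be a unital simple separable $C^*$-algebra satisfying the UCT.
\begin{enumerate}[(1)]
\item If $A$ is $\mathcal Z$-stable with torsion-free $K$-theory, then $A$ is an $\HS$-spectral metric space if and only if it is nuclear and has a tracial state.
\item In general, $A\otimes\mathcal Q$ is an $\HS$-spectral metric space if and only if $A$ is nuclear and has a tracial state.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), necessity follows from Theorem \ref{thm:nuclear} and Proposition \ref{prop:trace}, and sufficiency from Theorem \ref{thm:class}. The algebra $A\otimes\mathcal Q$ satisfies the hypotheses of (1). It is nuclear if and only if $A$ is, and it has a tracial state if and only if $A$ does. This proves (2).
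\end{proof}

\end{document}
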